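\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\Tits}{\mathfrak{C}}
\newcommand{\Toda}{\mathcal{T}}
\newcommand{\Sum}{\mathcal{S}}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\title{Cusp forms on Kac--Moody groups of indefinite type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The automorphic forms studied so far on Kac--Moody groups of indefinite type are Eisenstein series.
We show that every symmetrizable group of this type also carries cuspidal eigenfunctions of the Laplacian, at full level, with infinitely many linearly independent ones for each complex eigenvalue.
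When the invariant form is Lorentzian, which covers the hyperbolic groups and $E_n$ for $n\ge 10$, they are smooth and square-integrable on Siegel sets.
In the other signatures they are weak eigenfunctions of quasi-polynomial growth.
The forms are Poincar\'e series of Whittaker functions supported in light cones.
An inequality for the Iwasawa projection makes these series locally finite, and their Kuznetsov formula consists of the identity term alone.
\end{abstract}

\subjclass[2020]{Primary 11F55; Secondary 11F72, 20G44}

\maketitle

\section{Introduction}

In \cite{Garland}, Garland began the study of Eisenstein series on arithmetic quotients of loop groups, and the theory has since been carried to Kac--Moody groups of indefinite type \cite{CGLLM,CLL}.
On a reductive group, Eisenstein series must be supplemented by cusp forms, so one asks whether a Kac--Moody group has cusp forms of its own.
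The trace formula, which is the usual source of them, is not available here; there is not even a Haar measure.
This paper answers the question for the groups of indefinite type.

Let $G$ be the complete Kac--Moody group of an indecomposable, symmetrizable generalized Cartan matrix of indefinite type, and let $\Gamma=G(\Z)$.
The Iwasawa decomposition identifies $X=G(\R)/K$ with $U\times\fa$, where $U$ is the maximal pro-unipotent subgroup and $\fa$ is the real Cartan subalgebra, with its invariant form $(\cdot|\cdot)$.
As with Eisenstein series, automorphic functions are defined over the interior of the Tits cone.
Such a function is \emph{cuspidal} if its constant term along every proper standard parabolic subgroup is zero.
We write $\Delta$ for the Laplacian given by the Casimir element, and we consider the Siegel sets and measure
\[ \mathfrak{S}_\epsilon=(\Gamma\cap U)\backslash U\times\{H\in\fa : (\alpha_i|H)\ge\epsilon\text{ for all }i\},\qquad d\mu=e^{-2(\rho|H)}\,du\,dH. \]
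Precise definitions are in sections \ref{sect:Results} and \ref{sect:Background}.

\begin{thm}
\label{thm:Lorentz}
Suppose the form on $\fa$ has signature $(n-1,1)$.
For every $\lambda\in\C$, there is an infinite-dimensional space of smooth, cuspidal automorphic functions $f$ with
\[ \Delta f=\lambda f,\qquad \int_{\mathfrak{S}_\epsilon}|f|^2\,d\mu<\infty\quad\text{for all }\epsilon>0. \]
\end{thm}

In other words, these groups have Maass cusp forms.
The hypothesis holds for all symmetrizable hyperbolic matrices and for $E_n$ with $n\ge10$.
The Laplacian is a wave operator in this signature, so one should not expect its eigenvalues to be discrete.
Without the hypothesis, we prove the following.

\begin{thm}
\label{thm:General}
In any signature, and for every $\lambda\in\C$, there is an infinite-dimensional space of cuspidal automorphic functions $f$ which satisfy $\Delta f=\lambda f$ in the sense of distributions, and
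\[ \int_{\mathfrak{S}_\epsilon\cap\{|H|\le T\}}|f|^2\,d\mu\le\exp\bigl(O_{f,\epsilon}(T^8)\bigr)\qquad(\epsilon>0,\ T\ge2). \]
\end{thm}

Some growth condition is needed for such a statement to have content.
Already on $SL(2,\Z)$, combinations of Niebur's series \cite{Niebur} give a continuum of eigenfunctions with zero constant term, which grow exponentially in $y$.
The bound in Theorem \ref{thm:General} is quasi-polynomial in the coordinates $y_i=e^{(\alpha_i|H)}$, so it excludes this behavior.
It is weaker than moderate growth, and we do not prove that these eigenfunctions are smooth outside the Lorentzian case.
Neither theorem makes a claim about Hecke operators.

The history of the question is short.
Braverman and Kazhdan \cite[section 6]{BK} raised the problem of cuspidal automorphic forms for affine groups.
Liu and Zhu \cite{LZ} then found the first nonzero examples, on the loop group of $SL(2)$, by theta lifting.
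We use their notion of cuspidality; finiteness of their examples under the central operators is stated there as an expectation.
The cuspidal Eisenstein series of \cite{GMP,CLL} are different objects, being induced from cusp forms on finite-dimensional Levi subgroups.
In indefinite type, we know of no earlier example of a nonzero cuspidal function, with or without the eigenvalue condition.

The case of $E_{10}$ has a separate history in physics.
Ganor \cite{Ganor} conjectured a role for a harmonic function on a quotient of this group, and Pioline and Waldron \cite[section 4.2]{PW} pointed to automorphic forms for $E_{10}(\Z)$ in quantum cosmology.
Kleinschmidt and Nicolai \cite{KN} matched the Casimir operator with a Wheeler--DeWitt operator at low levels, and studied automorphic solutions of finite-dimensional truncations.
Theorem \ref{thm:Lorentz} gives cuspidal automorphic solutions of $\Delta f=0$ with no truncation.

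Our method is to compute the Fourier coefficients of a Poincar\'e series of Whittaker functions.
The main difficulty is convergence, since a solution of a wave equation cannot be expected to decay rapidly in timelike directions.
We replace decay by a condition on the support.
Theorem \ref{thm:Iwasawa} shows that an orbit of $\Gamma$ leaves every light cone with vertex in the dominant chamber, and Propositions \ref{prop:Wave} and \ref{prop:Ultra} supply Whittaker functions which vanish outside such cones.

\section{Results}
\label{sect:Results}

Let $\alpha_i$, $i\in I=\{1,\ldots,r\}$, be the simple roots, and put $n=\dim\fa$.
We scale the invariant form so that $(\alpha_i|\alpha_i)\ge1$, use it to identify $\fa$ with its dual, and fix a Euclidean norm $|\cdot|$ on $\fa$.
For a real root $\beta$, set $\beta^\vee=2\beta/(\beta|\beta)$, and choose $\rho$ with $(\rho|\alpha_i^\vee)=1$ for all $i$.
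Let $C$ be the open dominant chamber and $\Tits$ the interior of the Tits cone.
The point $z=u\exp(H)K$ of $X$ is written $(u,H)$, and we set $H(z)=H$.
With $B$ the Borel subgroup, put $\Gamma_B=\Gamma\cap B$ and $\Gamma_U=\Gamma\cap U$.

For $J\subsetneq I$, let $\hgt_J(\sum k_i\alpha_i)=\sum_{i\notin J}k_i$, and define
\[ U_J^{(N)}=\exp\prod_{\hgt_J\alpha>N}\fg_\alpha\qquad(N\ge0). \]
We drop $J$ from the notation when it is empty.
The group $U_J=U_J^{(0)}$ is the unipotent radical of the standard parabolic subgroup $P_J$.
For each of these groups $U'$, the quotient $[U']=(\Gamma\cap U')\backslash U'$ is compact and has an invariant probability measure.

For $\Omega\subset\fa$ open, call a function on $U\times\Omega$ \emph{cylindrical} if it comes from a locally square-integrable function on the finite-dimensional manifold $(U/U^{(N)})\times\Omega$, for some $N$.
Call it smooth if that function is smooth.
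The Laplacian is
\begin{equation}
\label{eq:Laplacian}
\Delta=\Delta_\fa-2\partial_\rho+2\sum_{\alpha>0}\sum_j e^{2(\alpha|H)}E_{\alpha,j}^2.
\end{equation}
Here $\Delta_\fa$ is the constant-coefficient Laplacian of the indefinite form on $\fa$, and the $E_{\alpha,j}$ are an orthonormal basis of $\fg_\alpha$, acting as left-invariant vector fields on $U$; see section \ref{sect:Laplacian}.
The sum includes the imaginary roots.
On a cylindrical function it is finite, and we take the derivatives in the sense of distributions.

An \emph{automorphic function} is a $\Gamma$-invariant function on $\Gamma\cdot(U\times\Tits)$ which is cylindrical on $U\times\Omega$ for every open $\Omega$ with compact closure in $\Tits$.
This is the domain used for Eisenstein series in \cite{CGLLM}.
The function $f$ is cuspidal if
\[ \int_{[U_J]}f(uz)\,du=0 \]
for all $J\subsetneq I$ and almost all $z\in U\times\Tits$.

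We begin with the behavior of the Iwasawa projection along an orbit.
Define
\[ \nu(H)=\sum_{\beta>0\text{ real}}\max\bigl(0,-(\beta|H)\bigr), \]
which is finite on the Tits cone and zero on $\overline{C}$.

\begin{thm}
\label{thm:Iwasawa}
Let $z\in U\times\Tits$ and $\gamma\in\Gamma$, and put $H=H(z)$, $H'=H(\gamma z)$.
\begin{enumerate}
\item We have $(H'|H')\ge(H|H)-\nu(H)^2$.
\item If $H,H_1\in C$, then $(H_1|H')\le(H_1|H)$, with equality only for $\gamma\in\Gamma_B$.
\end{enumerate}
\end{thm}

For $H_1\in C$, consider the solid light cone
\[ Q(H_1)=\{H\in\fa:(H-H_1|H-H_1)\le0\}. \]
Call a locally square-integrable Borel function $\phi$ on $\fa$ \emph{admissible} if it vanishes outside a finite union of such cones.
Let $x_i(u)$ be the coefficient of the Chevalley generator $e_i$ in $\log u$, and put $\psi_m(u)=\exp(2\pi\sqrt{-1}\sum m_ix_i(u))$ for $m\in\Z^r$.
For $m\in\N^r$, with all $m_i\ge1$, define
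\begin{align}
W_{m,\phi}(u,H)&=e^{(\rho|H)}\phi(H)\prod_{i\in I}2\cos\bigl(2\pi m_ix_i(u)\bigr),\nonumber\\
\label{eq:Poincare}
\mathcal{P}_{m,\phi}(z)&=\sum_{\gamma\in\Gamma_B\backslash\Gamma}W_{m,\phi}(\gamma z).
\end{align}
The equation $\Delta W_{m,\phi}=\lambda W_{m,\phi}$ is equivalent to the Toda equation
\begin{equation}
\label{eq:Toda}
\Toda\phi:=(-\Delta_\fa+V+\kappa)\phi=0,
\end{equation}
where
\[ V(H)=\sum_{i\in I}c_ie^{2(\alpha_i|H)},\qquad c_i=4\pi^2m_i^2(\alpha_i|\alpha_i),\qquad \kappa=\lambda+(\rho|\rho). \]

\begin{thm}
\label{thm:Convergence}
Let $\phi$ be admissible.
The number of cosets $\Gamma_B\gamma$ with $H(\gamma z)\in\supp\phi$ is bounded when $H(z)$ lies in a compact subset of $\Tits$.
It is at most $\exp(O_{\phi,\epsilon}(T^8))$ for $z\in\mathfrak{S}_\epsilon$ with $|H(z)|\le T$, $T\ge2$.
The series $\mathcal{P}_{m,\phi}$ is an automorphic function.
It is smooth if $\phi$ is smooth, and $\Delta\mathcal{P}_{m,\phi}=\lambda\mathcal{P}_{m,\phi}$ if $\phi$ solves \eqref{eq:Toda}.
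\end{thm}

On a reductive group, the Fourier coefficients of \eqref{eq:Poincare} would contain sums of Kloosterman sums.
Here all of these are absent, and the geometric side of the Kuznetsov formula takes the following form.

\begin{thm}
\label{thm:Kuznetsov}
For admissible $\phi$, the function $\mathcal{P}_{m,\phi}$ is cuspidal.
For $m'\in\Z^r$ and almost all $H\in\Tits$,
\[ \int_{[U]}\mathcal{P}_{m,\phi}(u,H)\overline{\psi_{m'}(u)}\,du=
\begin{cases}e^{(\rho|H)}\phi(H)&\text{if }|m_i'|=m_i\text{ for all }i,\\0&\text{otherwise.}\end{cases} \]
\end{thm}

Every $\phi\in C_c^\infty(C)$ is admissible (see section \ref{sect:Roots}).
So in every signature there are smooth cuspidal functions for which finitely many of the coefficients indexed by $m\in\N^r$ are prescribed arbitrarily in $C_c^\infty(C)$.

We will use Theorem \ref{thm:Kuznetsov} both for non-vanishing and for the following analog of Bessel's inequality.

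\begin{cor}
\label{cor:Bessel}
If $\phi$ is admissible and bounded, with compact support in $\Tits$, then
\[ \int_{[U]\times C}|\mathcal{P}_{m,\phi}|^2\,d\mu\le2^r\int_\fa|\phi|^2\,dH. \]
\end{cor}

It remains to solve \eqref{eq:Toda} by admissible functions.
Fix $m\in\N^r$, $\lambda\in\C$ and $H_1\in C$.
In Lorentzian signature, let $L$ be the half of the cone $(H|H)\le0$ which contains the timelike vector $-\delta\in C$ of \eqref{eq:delta} below.

\begin{prop}
\label{prop:Wave}
In signature $(n-1,1)$, there are $H_\pm\in C$ and a smooth solution $\phi$ of \eqref{eq:Toda} such that $\phi(H_1)\ne0$ and
\[ \supp\phi\subset(H_-+L)\cup(H_+-L),\qquad\int_{H_-+L}|\phi|^2\,dH<\infty. \]
\end{prop}

With more than one time direction the Cauchy problem is ill-posed, and we use a Carleman estimate instead.
Put $\sigma(H)=-(H-H_1|H-H_1)$.

\begin{prop}
\label{prop:Ultra}
In signature $(n-q,q)$ with $q\ge2$, there is a distributional solution $\phi$ of \eqref{eq:Toda} which is supported in $Q(H_1)$, is not almost everywhere zero on $C$, and satisfies
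\[ \int_{\sigma\le R}|\phi|^2\,dH\le e^{O(R)}\qquad(R\ge1). \]
\end{prop}

The two main theorems are deduced from these results in section \ref{sect:Main}.

\section{Background}
\label{sect:Background}

We follow \cite{Kac} for the Lie algebra and \cite[chapter VI]{Kumar}, \cite[chapter 8]{Marquis} for the group.
The arithmetic setting is modeled on \cite[section 2]{CGLLM}, but the Cartan matrix may be singular.

\subsection{The root system}
\label{sect:Roots}
The Tits cone is convex, and it consists of the $H$ with $(\alpha|H)<0$ for only finitely many $\alpha>0$ \cite[Proposition 3.12]{Kac}.
Thus $\nu$ is a finite convex function on $\Tits$, and so it is locally bounded there.

Let $w=s_{i_\ell}\cdots s_{i_1}$ be a reduced word in the simple reflections.
The set $\Phi_w=\{\beta>0:w\beta<0\}$ consists of the $\ell$ distinct real roots $\beta_j=s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$, and by telescoping,
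\begin{equation}
\label{eq:Telescope}
H-w^{-1}H=\sum_{j=1}^\ell(\alpha_{i_j}|H)\,\beta_j^\vee\qquad(H\in\fa).
\end{equation}
Since the type is indefinite, \cite[Theorem 4.3]{Kac} gives a vector
\begin{equation}
\label{eq:delta}
\delta=\sum_{i\in I}b_i\alpha_i,\qquad b_i>0,\qquad -\delta\in C.
\end{equation}
Then $(\delta|\delta)<0$, so each $H\in C$ is interior to $Q(H-\delta)$.
This shows that functions in $C_c^\infty(C)$ are admissible.

\begin{lem}
\label{lem:Roots}
Let $w$ be an element of the Weyl group.
\begin{enumerate}
\item For each $J\subsetneq I$, there is an $i$ with $\hgt_J(w^{-1}\alpha_i)>0$.
\item If $w\ne1$, there is an $i$ for which $w^{-1}\alpha_i$ is positive and not simple.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{eq:Telescope} at $H=-\delta$, every simple root has a positive coefficient in $w^{-1}\delta=\sum b_iw^{-1}\alpha_i$.
This gives the first part.
If each $w^{-1}\alpha_i$ is negative or simple, it also forces every $\alpha_j$ to be one of the $w^{-1}\alpha_i$.
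Then $w\alpha_j>0$ for all $j$, so $w=1$.
\end{proof}

\subsection{The group}
\label{sect:Group}
We take the simply connected root datum, so the character lattice of the split torus $A$ has a basis of dominant weights which includes the fundamental weights.
Over $\Q$ and over $\R$, the group has a Tits system with $B=AU$ and $U=\exp\prod_{\alpha>0}\fg_\alpha$.
The parabolic subgroup $P_{\{i\}}$ is the semidirect product of $U_{\{i\}}$ with a Levi subgroup, which is generated by $A$ and a copy of $SL(2)$ and acts on $U_{\{i\}}$ through the adjoint action.
For a representative $\dot w$ of $w$,
\begin{equation}
\label{eq:Uw}
U\cap\dot w^{-1}B\dot w=U\cap\dot w^{-1}U\dot w=\exp\prod_{\alpha>0,\ w\alpha>0}\fg_\alpha,
\end{equation}
and conjugation by $\dot w$ carries $\fg_\alpha$ to $\fg_{w\alpha}$.
Since $B$ normalizes each $U^{(N)}$, for given $w$ and $N'$ there is an $N$ with
\begin{equation}
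\label{eq:Deep}
gU^{(N)}g^{-1}\subset U^{(N')}\qquad\text{for all }g\in B\dot wB.
\end{equation}

Let $M$ be the $2$-torsion of $A(\R)$, and let $K$ be generated by $M$ and the circles $\exp\R(e_i-f_i)$.
Then $G(\R)=U\exp(\fa)K$ with uniqueness of expression; see \cite{DGH} and \cite[section 2]{CGLLM}.

Let $\mathbb{V}$ be the sum of the irreducible modules whose highest weights are the above basis.
Let $\mathbb{V}_\Z$ be the lattice generated from highest weight vectors by the divided powers of the $e_i$ and $f_i$.
We define $\Gamma$ as the stabilizer of $\mathbb{V}_\Z$ in $G(\Q)$.
It contains the copy $\Gamma_i$ of $SL(2,\Z)$ attached to each simple root.
From the action on the highest weight vectors $v$ and on the $f_iv$, we see that $\Gamma_B=M\Gamma_U$ and $x_i(\Gamma_U)=\Z$.
As $M$ changes the $x_i$ only by signs, $W_{m,\phi}$ is invariant under $\Gamma_B$.

For $U'=U_J^{(k)}$, the image of $\Gamma\cap U'$ in the nilpotent Lie group $U'/(U'\cap U^{(N)})$ is a cocompact lattice of rational points.
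It is discrete because, for $u\in\Gamma_U$, the components of $N!\log u$ of height at most $N$ preserve $\mathbb{V}_\Z$.
It is cocompact because the logarithms of those iterated commutators of the $\exp e_i$ which lie in $U'$ span the Lie algebra.
Such a lattice meets every algebraic $\Q$-subgroup in a cocompact lattice; see \cite[chapter II]{Rag} for these facts.
Thus $[U']$ is a projective limit of compact nilmanifolds, and this defines its measure.

\subsection{The Laplacian}
\label{sect:Laplacian}
With $\omega$ the Chevalley involution, the form $-(E|\omega E')$ is positive definite on each root space \cite[Theorem 11.7]{Kac}, and the $E_{\alpha,j}$ are orthonormal for it.
In particular, $2E_{\alpha_i}^2=(\alpha_i|\alpha_i)e_i^2$.
The vector fields of non-simple roots annihilate the $x_i$, and \eqref{eq:Toda} follows.
The invariance of $\Delta$ can be checked in finite dimensions.

\begin{lem}
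\label{lem:Invariance}
Translation by $G(\R)$ preserves the cylindrical functions on $X$ and the smooth ones among them, and it commutes with $\Delta$.
\end{lem}
\begin{proof}
The groups $P_{\{i\}}$ generate, so fix $i$.
Only finitely many positive roots have $\hgt_{\{i\}}\alpha\le k$, because $\operatorname{ad}e_i$ is locally nilpotent.
Hence the groups $U_{\{i\}}^{(k)}$, which are normal in $P_{\{i\}}$, are cofinal with the $U^{(N)}$.
The quotient
\[ X_{i,k}=U_{\{i\}}^{(k)}\backslash X \]
is a homogeneous space of the Lie group $P_{\{i\}}/U_{\{i\}}^{(k)}$, with stabilizer $K_i=M\exp\R(e_i-f_i)$.
This proves the first two claims.

Right differentiation by $E\in\fg_\alpha$ at $u\exp(H)$ is $e^{(\alpha|H)}E$ in our coordinates.
So on $X_{i,k}$, the operator $\Delta$ is right differentiation by
\[ \bigl(\Delta_\fa-\alpha_i+2E_{\alpha_i}^2\bigr)-(2\rho-\alpha_i)+2\sum_{0<\hgt_{\{i\}}\alpha\le k}\sum_jE_{\alpha,j}^2. \]
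On right $K_i$-invariant functions, the first term is the Casimir element of the Levi subgroup.
The second is central in the Levi subalgebra.
The third is fixed by $K_i$, which acts orthogonally on each graded piece for $\hgt_{\{i\}}$.
Therefore $\Delta$ is an invariant operator on $X_{i,k}$.
\end{proof}

We also note that the measure $e^{-2(\rho|H)}du\,dH$ on $X_{i,k}$ is invariant under $\Gamma_B$ and $\Gamma_i$.
This is clear for $\Gamma_B$.
For $\Gamma_i$, write $u=u'\exp(xe_i)$ with $u'\in U_{\{i\}}$, and put
\begin{equation}
\label{eq:zeta}
y=e^{(\alpha_i|H)},\qquad\zeta_i(z)=x+\sqrt{-1}\,y.
\end{equation}
Then $SL(2,\R)$ acts on $u'$ by unimodular automorphisms and on $\zeta_i$ by M\"obius transformations.
It fixes the component $H^\perp$ of $H$ orthogonal to $\alpha_i$.
The measure is a constant multiple of $du'\cdot y^{-2}dx\,dy\cdot e^{-2(\rho|H^\perp)}dH^\perp$, so it is preserved.

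\section{The Poincar\'e Series}

\subsection{The proof of Theorem \ref{thm:Iwasawa}}
\label{sect:IwasawaProof}
As in \cite{Garland,CGLLM}, we pass through a Bruhat cell one simple reflection at a time.
Let $R_i$ be a set of representatives for the nontrivial cosets in $(\Gamma_i\cap B)\backslash\Gamma_i$, indexed by their bottom rows $(c,d)$ with $c\ge1$.
Since $SL(2,\Z)$ is transitive on $\mathbb{P}^1(\Q)$, we have $B(\Q)\dot s_iB(\Q)=B(\Q)R_i$.
By induction on the length, every $\gamma\in\Gamma$ in the cell of the reduced word $w=s_{i_\ell}\cdots s_{i_1}$ has the form
\begin{equation}
\label{eq:Word}
\gamma=b\gamma_\ell\cdots\gamma_1,\qquad\gamma_j\in R_{i_j},\qquad b\in\Gamma_B.
\end{equation}

Put $z_j=\gamma_j\cdots\gamma_1z$.
Let $(c,d)$ be the bottom row of $\gamma_j$, and let $\zeta=\zeta_{i_j}(z_{j-1})$ have imaginary part $y_j$.
Then
\[ H(z_j)=H(z_{j-1})-\log|c\zeta+d|\,\alpha_{i_j}^\vee=s_{i_j}\bigl(H(z_{j-1})+a_j\alpha_{i_j}^\vee\bigr), \]
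where
\begin{equation}
\label{eq:aj}
a_j=\log\frac{|c\zeta+d|}{y_j}\ge\log c\ge0.
\end{equation}
It follows that
\begin{equation}
\label{eq:Steps}
H(z_j)=s_{i_j}\cdots s_{i_1}\Bigl(H+\sum_{k\le j}a_k\beta_k^\vee\Bigr).
\end{equation}
In particular, $H'=w(H+\xi)$, with $\xi$ in the cone spanned by $\Phi_w$.

Among all expressions $\xi=\sum_{\beta\in\Phi_w}p_\beta\beta$ with $p_\beta\ge0$, which form a compact set, choose one minimizing $\sum p_\beta$.
Suppose that $p_\beta,p_{\beta'}>0$ and $(\beta|\beta')<0$.
Then $\beta+\beta'$ is a root \cite[Proposition 5.1]{Kac}, and it lies in $\Phi_w$.
Subtracting a small $\eta>0$ from $p_\beta$ and $p_{\beta'}$ and adding it to $p_{\beta+\beta'}$ lowers the sum, a contradiction.
So the roots which occur have pairwise non-negative inner products, and
\[ (H'|H')-(H|H)=2(H|\xi)+(\xi|\xi)\ge\sum_{\beta\in\Phi_w}\bigl(2p_\beta(\beta|H)+p_\beta^2\bigr)\ge-\nu(H)^2. \]
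This proves the first part.

For the second, \eqref{eq:Telescope} and \eqref{eq:Steps} give, for any $H_1\in C$,
\begin{equation}
\label{eq:Height}
(H_1|H)-(H_1|H')=\sum_{j=1}^\ell(\alpha_{i_j}|H_1)(\beta_j^\vee|H)+\sum_{j=1}^\ell a_j\,(H_1|-w\beta_j^\vee).
\end{equation}
The roots $-w\beta_j$ are positive.
So if $H\in C$, the right-hand side is positive unless $\ell=0$.
\qed

\subsection{The proof of Theorem \ref{thm:Convergence}}
\label{sect:ConvergenceProof}
Choose $H_*$ with $(\alpha_i|H_*)=1$ for all $i$.
Suppose that $H=H(z)\in\Tits$ satisfies
\begin{equation}
\label{eq:Range}
|H|\le T,\qquad\nu(H-\epsilon H_*)\le T,
\end{equation}
where $T\ge2$.
This holds for $z\in\mathfrak{S}_\epsilon$ with $|H|\le T$.
It also holds on any compact subset of $\Tits$, for suitable $\epsilon$ and $T$.
We count the $\gamma$ with $H'=H(\gamma z)\in Q(H_1)$, allowing constants to depend on $\epsilon$ and $H_1$.

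Since $\nu(H)\le\nu(H-\epsilon H_*)$, Theorem \ref{thm:Iwasawa} gives
\[ 2(H_1|H')\ge(H'|H')+(H_1|H_1)\ge-O(T^2), \]
so the left-hand side of \eqref{eq:Height} is at most $O(T^2)$.
On the right-hand side, write $(\beta_j|H)=\epsilon\hgt\beta_j+(\beta_j|H-\epsilon H_*)$.
The $\beta_j$ are distinct, so the second terms contribute at least $-O(T)$ in total.
The numbers $(H_1|-w\beta_j^\vee)$ are bounded below by a positive constant.
Therefore
\begin{equation}
\label{eq:Budget}
\sum_{j=1}^\ell(\hgt\beta_j+a_j)\ll T^2.
\end{equation}

In particular $\ell\ll T^2$, which leaves $\exp(O(T^2))$ choices for the word.
By \eqref{eq:Steps} and \eqref{eq:Budget},
\[ |\log y_j|=\Bigl|\Bigl(\beta_j\Big|H+\sum_{k<j}a_k\beta_k^\vee\Bigr)\Bigr|\ll T^6. \]
Once $\gamma_1,\ldots,\gamma_{j-1}$ are chosen, \eqref{eq:aj} restricts the bottom row of $\gamma_j$ by
\begin{equation}
\label{eq:Rows}
1\le c\le e^{O(T^2)},\qquad|c\zeta+d|\le e^{O(T^6)}.
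\end{equation}
There are $\exp(O(T^6))$ such rows, and so there are at most $\exp(O(T^8))$ cosets in all.
This proves both counting statements.

Now let $\Omega$ have compact closure in $\Tits$.
By \eqref{eq:Budget}, only finitely many Bruhat cells contribute to \eqref{eq:Poincare} on $U\times\Omega$.
By \eqref{eq:Deep}, there is then a single $N$ with
\begin{equation}
\label{eq:Level}
\gamma U^{(N)}\gamma^{-1}\subset U^{(1)}
\end{equation}
for all $\gamma$ in those cells.
As $W_{m,\phi}$ is invariant under $U^{(1)}$, every term is a function on $(U/U^{(N)})\times\Omega$.

A compact subset of this manifold lifts to a compact subset of $X$ in the projective limit topology.
As $z$ varies in such a set, \eqref{eq:Rows} allows only finitely many $\gamma_1$.
Each acts continuously on $X$, so $z_1$ varies in a compact set, and we may repeat the argument for $\gamma_2,\ldots,\gamma_\ell$.
Thus the series is locally finite on $(U/U^{(N)})\times\Omega$.
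The remaining statements follow term by term from Lemma \ref{lem:Invariance}.
\qed

\section{The Kuznetsov Formula}

\subsection{The proof of Theorem \ref{thm:Kuznetsov}}
We test each Bruhat cell for compatibility of characters, as in \cite{BFG}.
The failure of compatibility in an infinite Weyl group is also the reason that Kac--Moody Eisenstein series have no generic Whittaker coefficients \cite{FKP}.
A local version of the same computation underlies the simple supercuspidal representations of \cite{GR}.

Let $\chi$ be the trivial character of $U_J$, or let $J=\emptyset$ and $\chi=\psi_{m'}$.
Take $z\in U\times\Omega$ and $N$ as in \eqref{eq:Level}, so that all integrals take place in the Lie group $U_J/(U_J\cap U^{(N)})$.
The sum of the absolute values of the terms of \eqref{eq:Poincare} is locally integrable, which justifies unfolding for almost all $z$.

Split $\Gamma_B\backslash\Gamma$ into orbits of $\Gamma\cap U_J$.
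Write a representative as $\gamma=b\dot wv$ with $b\in B(\Q)$ and $v\in U(\Q)$, and put $U_\gamma=U_J\cap\gamma^{-1}U\gamma$.
By \eqref{eq:Uw}, the stabilizer of $\Gamma_B\gamma$ is $\Gamma\cap U_\gamma$, so the orbit contributes
\begin{equation}
\label{eq:Orbit}
\int_{(\Gamma\cap U_\gamma)\backslash U_J}W_{m,\phi}(\gamma uz)\overline{\chi(u)}\,du.
\end{equation}
The group $U_\gamma$ contains $U_J\cap U^{(N)}$, and by \eqref{eq:Uw} its image in the quotient is a $\Q$-subgroup.
So $\Gamma\cap U_\gamma$ maps to a cocompact lattice in that image.

Expand the product of cosines into the $2^r$ characters $\psi_k$ with $|k_i|=m_i$, and integrate first over $(\Gamma\cap U_\gamma)\backslash U_\gamma$.
We see that \eqref{eq:Orbit} is zero if each of the characters
\begin{equation}
\label{eq:Compat}
u\longmapsto\psi_k(\gamma u\gamma^{-1})\overline{\chi(u)}
\end{equation}
of $U_\gamma$ is nontrivial.

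Suppose $\hgt_J(w^{-1}\alpha_i)>0$.
Since $U_J$ is normal in $U$, the elements
\[ u(x)=v^{-1}\dot w^{-1}\exp(xe_i)\dot wv\qquad(x\in\R) \]
lie in $U_\gamma$.
They satisfy $\gamma u(x)\gamma^{-1}=b\exp(xe_i)b^{-1}$, and $\psi_k$ is nontrivial on this subgroup because $k_i\ne0$.
If $\chi$ is trivial, the first part of Lemma \ref{lem:Roots} now shows that every orbit contributes zero, including that of $\gamma=1$.
Hence $\mathcal{P}_{m,\phi}$ is cuspidal.

If $\chi=\psi_{m'}$ and $w\ne1$, choose $i$ by the second part of the lemma.
Then $u(x)\in U^{(1)}$, so $\chi(u(x))=1$, and \eqref{eq:Compat} is again nontrivial.
Only the coset $\Gamma_B$ remains, and it gives the stated value.
\qed

\subsection{The proof of Corollary \ref{cor:Bessel}}
For a $\Gamma_B$-invariant function $F$ on $X$, write
\[ \Sum F(z)=\sum_{\gamma\in\Gamma_B\backslash\Gamma}F(\gamma z). \]
Integrals against $d\mu$ are over $\Gamma_U\backslash X$ unless indicated.
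The next lemma is a form of the mass transport principle for measured equivalence relations \cite{FM}.
It takes the place of a Haar measure.

\begin{lem}
\label{lem:Transport}
For non-negative, $\Gamma_B$-invariant Borel functions $F$ and $F'$,
\[ \int F\cdot\Sum F'\,d\mu=\int\Sum F\cdot F'\,d\mu. \]
\end{lem}
\begin{proof}
Call a subgroup $\Gamma'\subset\Gamma_U$ open if it contains some $\Gamma\cap U^{(N)}$.
It has countable index, and we lift $\mu$ to $\Gamma'\backslash X$ using counting measure on the fibers.
By \eqref{eq:Deep}, for each $\gamma\in\Gamma$ the conjugate $\gamma\Gamma'\gamma^{-1}$ is an open subgroup of $\Gamma_U$ when $\Gamma'$ is open and small enough.
We claim that
\[ \gamma:\Gamma'\backslash X\longrightarrow\gamma\Gamma'\gamma^{-1}\backslash X \]
preserves $\mu$.

Shrinking $\Gamma'$ lifts both measures, so the claim does not depend on $\Gamma'$, and the $\gamma$ for which it holds form a group.
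By \eqref{eq:Word}, we may therefore assume $\gamma\in\Gamma_B\cup\Gamma_i$ for some $i$.
Take $\Gamma'=\Gamma\cap U_{\{i\}}^{(k)}$, which $\gamma$ normalizes.
Then $\Gamma'\backslash X$ fibers over $X_{i,k}$ with fiber $[U_{\{i\}}^{(k)}]$.
Up to a constant, $\mu$ is the invariant probability measure on the fibers, integrated against $e^{-2(\rho|H)}du\,dH$ on the base.
The element $\gamma$ preserves the former by uniqueness, and the latter by section \ref{sect:Laplacian}.
This proves the claim.

Put $\Gamma_\gamma=\Gamma_U\cap\gamma^{-1}\Gamma_U\gamma$, which is open.
Unfolding gives
\[ \int F\cdot\Sum F'\,d\mu=\frac1{|M|}\sum_{\gamma\in\Gamma_U\backslash\Gamma/\Gamma_U}\int_{\Gamma_\gamma\backslash X}F(z)F'(\gamma z)\,d\mu. \]
Since $\gamma\Gamma_\gamma\gamma^{-1}=\Gamma_{\gamma^{-1}}$, the claim shows that replacing $\gamma$ by $\gamma^{-1}$ interchanges $F$ and $F'$.
\end{proof}

Let $1_C$ be the characteristic function of $U\times C$.
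If $z$ and $\gamma z$ both lie in this set, the second part of Theorem \ref{thm:Iwasawa}, applied to $\gamma$ and $\gamma^{-1}$, gives $\gamma\in\Gamma_B$.
That is,
\begin{equation}
\label{eq:Injective}
\Sum1_C\le1.
\end{equation}

Now write $W=W_{m,\phi}$ and $\mathcal{P}=\Sum W$, and let $F$ be the characteristic function of $U\times\supp\phi$.
On that set, $\Sum F$ and $\Sum|W|$ are bounded, by Theorem \ref{thm:Convergence}.
Put $\theta=F/\Sum F$ there and $\theta=0$ elsewhere.
Then $\Sum\theta=1$ on $\Gamma\cdot(U\times\supp\phi)$, and $\mathcal{P}$ vanishes off this set.
By Lemma \ref{lem:Transport} and \eqref{eq:Injective},
\[ \int1_C|\mathcal{P}|^2\,d\mu=\int1_C\cdot\Sum(\theta|\mathcal{P}|^2)\,d\mu=\int\Sum1_C\cdot\theta|\mathcal{P}|^2\,d\mu\le\int\theta\overline{\mathcal{P}}\cdot\Sum W\,d\mu. \]
The last integral remains finite with absolute values inserted, so the lemma applies to it by linearity.
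It equals
\[ \int\Sum(\theta\overline{\mathcal{P}})\cdot W\,d\mu=\int\overline{\mathcal{P}}\,W\,d\mu=2^r\int_\fa|\phi|^2\,dH, \]
by Theorem \ref{thm:Kuznetsov}.
\qed

\section{The Whittaker Functions}

\subsection{The proof of Proposition \ref{prop:Wave}}
We first choose a time coordinate suited to the potential.
Let $\beta$ minimize $(\beta|\beta)$ on the convex hull of the simple roots.
By \eqref{eq:delta}, $(\beta|\beta)<0$ and $(\beta|-\delta)>0$, so $L$ is the half of the cone on which $(\beta|H)\ge0$.
Minimality along the segment from $\beta$ to $\alpha_i$ gives $(\beta|\alpha_i)\ge(\beta|\beta)$.
Thus $v=\beta/(\beta|\beta)$ satisfies $(\alpha_i|v)\le1$ for all $i$.

Write $H=tv+x$, where $t=(\beta|H)$ and $x$ lies in the positive definite space $\beta^\perp$.
Divide \eqref{eq:Toda} by $-(\beta|\beta)$, and absorb this constant into $V$, $\kappa$ and the metric on $\beta^\perp$.
The equation becomes
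\begin{equation}
\label{eq:Wave}
\phi_{tt}-\Delta_x\phi+(V+\kappa)\phi=0,\qquad V\gg e^{2t},\qquad V_t\le2V.
\end{equation}
The lower bound on $V$ holds because $t$ is a convex combination of the $(\alpha_i|H)$.

Take $\eta>0$ so small that $H_\pm=H_1\pm\eta v$ lie in $C$.
The cones $H_-+L$ and $H_+-L$ cut the hyperplane $t=t_1:=(\beta|H_1)$ in the same ball about $H_1$.
Choose smooth Cauchy data supported in this ball, with $\phi(H_1)\ne0$.
A linear wave equation with smooth potential has a global smooth solution with finite speed of propagation, and this gives the stated support.
The part of $H_-+L$ with $t\le t_1$ is compact, so it remains to prove square-integrability on $t\ge t_1$.

With norms and inner products in $L^2(dx)$, define
\[ E(t)=\|\phi_t\|^2+\|\nabla_x\phi\|^2+\|V^{1/2}\phi\|^2. \]
By \eqref{eq:Wave}, $\|\phi\|^2\ll e^{-2t}E$ and
\[ E'=\int V_t|\phi|^2\,dx-2\re\bigl(\kappa\langle\phi,\phi_t\rangle\bigr)\le2E-2\|\phi_t\|^2+O(e^{-t}E). \]
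Gr\"onwall's inequality shows that $e^{-2t}E$ is bounded for $t\ge t_1$.
Integrating the same inequality for $(e^{-2t}E)'$, we obtain
\begin{equation}
\label{eq:Energy}
\|\phi\|\ll1,\qquad\|\phi_t\|\ll e^t,\qquad\int_{t_1}^\infty e^{-2t}\|\phi_t\|^2\,dt<\infty.
\end{equation}
The function $D(t)=e^{-2t}\re\langle\phi_t,\phi\rangle$ is therefore $O(e^{-t})$, and
\[ D'+2D=e^{-2t}\bigl(\|\phi_t\|^2-\|\nabla_x\phi\|^2-\|V^{1/2}\phi\|^2-\re(\kappa)\|\phi\|^2\bigr). \]
Integrating this and using \eqref{eq:Energy} gives
\[ \int_{t_1}^\infty\|\phi\|^2\,dt\ll\int_{t_1}^\infty e^{-2t}\|V^{1/2}\phi\|^2\,dt<\infty, \]
as required.
\qed

\subsection{The proof of Proposition \ref{prop:Ultra}}
Choose linear coordinates $H-H_1=(t,x)\in\R^q\times\R^{n-q}$ with
\[ \sigma=|t|^2-|x|^2,\qquad\Box:=-\Delta_\fa=\Delta_t-\Delta_x, \]
and let $\mathcal{D}=\{\sigma>0\}$, whose closure is $Q(H_1)$.
We take an explicit solution of $\Box\phi_0=0$ and correct it by a function which is smaller at the vertex.
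The correction comes from a Carleman estimate by duality, as in \cite[chapter VIII]{Hormander}.
Weights depending only on $\sigma$, together with a monotonicity condition on the potential, were used for wave equations by Alexakis and Shao \cite{AS}; see \cite{Jena} for ultrahyperbolic operators.

Put
\[ k=\tfrac n2+q+2,\qquad\varpi=\sigma^{k+1}e^{2\Lambda\sigma},\qquad\Toda^*=\Box+V+\overline{\kappa}. \]

\begin{lem}
\label{lem:Carleman}
If $\Lambda$ is large enough, then for all $v\in C_c^\infty(\mathcal{D})$,
\[ \int\varpi\sigma^{-1}|v|^2\,dH\le\int\varpi|\Toda^*v|^2\,dH. \]
\end{lem}
\begin{proof}
Use polar coordinates $H-H_1=e^s\vartheta$, with $\vartheta$ on the hyperboloid $\Sigma$ given by $|t|^2-|x|^2=1$.
Then $\sigma=e^{2s}$, $dH=e^{ns}ds\,d\vartheta$, and
\[ \sigma\Box=\partial_s^2+(n-2)\partial_s+\Box_\Sigma, \]
where $\Box_\Sigma$ is independent of $s$ and symmetric for $d\vartheta$.
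Put $h=ks+\Lambda e^{2s}$ and $y=e^{h+(n-2)s/2}v$.
Then
\[ e^{h+(n-2)s/2}\,\sigma(\Box+V)v=(S_++S_-)y, \]
where
\[ S_+=\partial_s^2+h'^2-\tfrac{(n-2)^2}4+\Box_\Sigma+\sigma V,\qquad S_-=-2h'\partial_s-h''. \]
In $L^2(ds\,d\vartheta)$, the operator $S_+$ is symmetric and $S_-$ is antisymmetric.
Hence
\begin{align*}
\|(S_++S_-)y\|^2&\ge\langle[S_+,S_-]y,y\rangle\\
&=\int\Bigl(4h''|y_s|^2+\bigl(4h'^2h''-h''''+2h'\partial_s(\sigma V)\bigr)|y|^2\Bigr)\,ds\,d\vartheta.
\end{align*}

For fixed $a_0$, the function $e^{2a}(1+a-a_0)$ is bounded below on $\R$.
So there is a constant $C_0\ge1$ with
\[ \partial_s(\sigma V)=2\sigma\sum_ic_ie^{2(\alpha_i|H)}\bigl(1+(\alpha_i|H-H_1)\bigr)\ge-C_0\sigma. \]
Take $\Lambda\ge\max(C_0,|\kappa|^2)$.
We have $h'=k+2\Lambda\sigma\ge2$, $h''=4\Lambda\sigma$ and $h''''=16\Lambda\sigma$, so the coefficient of $|y|^2$ is at least
\[ \sigma\bigl(16\Lambda h'^2-16\Lambda-2C_0h'\bigr)\ge11\Lambda\sigma h'^2\ge44\Lambda\sigma(1+\sigma). \]
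Since $|y|^2ds\,d\vartheta=\varpi\sigma^{-2}|v|^2dH$, this gives
\begin{align*}
44\Lambda\int\varpi(1+\sigma^{-1})|v|^2\,dH&\le\int\varpi|(\Box+V)v|^2\,dH\\
&\le2\int\varpi|\Toda^*v|^2\,dH+2|\kappa|^2\int\varpi|v|^2\,dH.
\end{align*}
The last term is absorbed by the left-hand side.
\end{proof}

The function
\[ Y(t)=|t|^{-2n-q-4}\re\bigl((t_1+\sqrt{-1}\,t_2)^{n+3}\bigr) \]
is the Kelvin transform of a harmonic polynomial.
So it is harmonic on $\R^q\setminus\{0\}$, and it is homogeneous of degree $d=-n-q-1$.
On $\mathcal{D}$,
\[ \Box(\sigma^kY)=k\,(4d+2n+4k-4)\,\sigma^{k-1}Y=0 \]
by the choice of $k$.
Let $\phi_0=\sigma^kY$ on $\mathcal{D}$ and $\phi_0=0$ elsewhere.
This is homogeneous of degree $q+3$ about $H_1$.
Since $k>4$ and $|t|\asymp|H-H_1|$ on $\mathcal{D}$, it is a $C^2$ solution of $\Box\phi_0=0$ on all of $\fa$.

Take $\chi\in C_c^\infty(\fa)$ equal to $1$ near $H_1$, and set
\[ g=\Toda(\chi\phi_0)=(V+\kappa)\chi\phi_0+[\Box,\chi]\phi_0. \]
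We have $\sigma^{-k}|\phi_0|^2\ll|H-H_1|^{2-n}$.
The commutator term is $O(\sigma^{k-1})$, with compact support away from $H_1$.
Hence $\int_{\mathcal{D}}\sigma\varpi^{-1}|g|^2\,dH<\infty$.
By Lemma \ref{lem:Carleman}, the antilinear functional $\Toda^*v\mapsto\int g\overline{v}\,dH$ is well defined and bounded in the norm of $L^2(\mathcal{D},\varpi\,dH)$.
So there is a function $\phi_1$ with
\begin{equation}
\label{eq:Correction}
\Toda\phi_1=g\text{ on }\mathcal{D},\qquad\int_{\mathcal{D}}\varpi^{-1}|\phi_1|^2\,dH<\infty.
\end{equation}

Extend $\phi_1$ by zero.
We claim that the equation then holds on all of $\fa$.
Given $v\in C_c^\infty(\fa)$, test \eqref{eq:Correction} against $v\,\tau(\sigma/\eta)$, where $\tau$ is smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$.
The terms in which $\tau$ is differentiated are
\[ \ll\eta^{-2}\int_{\supp v\cap\{\sigma\le2\eta\}}|\phi_1|\,dH\ll\eta^{-2+(k+1)/2}, \]
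by Cauchy--Schwarz.
They tend to zero with $\eta$, which proves the claim.

Thus $\phi=\chi\phi_0-\phi_1$ solves \eqref{eq:Toda} and is supported in $Q(H_1)$.
The required bound follows from \eqref{eq:Correction}, because $\varpi\le R^{k+1}e^{2\Lambda R}$ for $0<\sigma\le R$.
Finally, $\sigma^{-k-1}|\phi_0|^2$ is nonzero and homogeneous of degree $-n$, so $\varpi^{-1}|\chi\phi_0|^2$ is not integrable on any neighborhood of $H_1$.
Comparing with \eqref{eq:Correction}, we see that $\phi$ is not almost everywhere zero on any such neighborhood.
\qed

\section{The Cusp Forms}
\label{sect:Main}

Fix $\lambda$.
For each $m\in\N^r$, take $\phi=\phi_m$ from Proposition \ref{prop:Wave} or \ref{prop:Ultra}, according to the signature, and put $f_m=\mathcal{P}_{m,\phi}$.
By Theorems \ref{thm:Convergence} and \ref{thm:Kuznetsov}, $f_m$ is a cuspidal automorphic function with $\Delta f_m=\lambda f_m$, and it is smooth in the Lorentzian case.
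Its coefficient at $m'\in\N^r$ is nonzero exactly when $m'=m$, so the $f_m$ are linearly independent.
Only the bounds remain to be proved.

\subsection{The proof of Theorem \ref{thm:Lorentz}}
We recall why the interior of $L$ lies in the Tits cone (compare \cite{Maxwell}).
If $H$ is interior to $L$, a positive root $\alpha$ with $(\alpha|H)<0$ is orthogonal to some point on the segment from $-\delta$ to $H$.
These points form a compact set of timelike vectors, so $(\alpha|\alpha)\gg|\alpha|^2$.
The roots lie in a lattice and $(\alpha|\alpha)$ is bounded above on them, so there are only finitely many such $\alpha$, as required.
By convexity of the Tits cone, it follows that $H_-+L\subset\Tits$.

On $H_+-L$ we have $(\delta|H)\le R:=(\delta|H_+)$.
For $z\in U\times C$, the second part of Theorem \ref{thm:Iwasawa}, applied to $-\delta\in C$, gives $(\delta|H(\gamma z))\ge(\delta|H(z))$.
So on the part of $U\times C$ where $(\delta|H)>R$, the series $f_m$ only involves the values of $\phi$ on $H_-+L$.

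Apply Corollary \ref{cor:Bessel} to the restriction of $\phi$ to $(H_-+L)\cap\{|H|\le T\}$, extended by zero, and let $T\to\infty$.
The series is finite at each point, so Fatou's lemma gives
\[ \int_{[U]\times\{H\in C:\,(\delta|H)>R\}}|f_m|^2\,d\mu\le2^r\int_{H_-+L}|\phi|^2\,dH<\infty. \]

The span of the roots contains the timelike vector $\delta$, so it is nondegenerate.
Hence the Cartan matrix is nonsingular, and the simple roots form a basis of $\fa$.
The part of $\mathfrak{S}_\epsilon$ with $(\delta|H)\le R$ is therefore compact, and $f_m$ is continuous on it.
\qed

\subsection{The proof of Theorem \ref{thm:General}}
By Theorem \ref{thm:Lorentz}, we may assume $q\ge2$.
Let $z\in\mathfrak{S}_\epsilon$ with $|H(z)|\le T$.
The two parts of Theorem \ref{thm:Iwasawa} together give
\[ \sigma(H(\gamma z))\le\sigma(H(z))\le R\qquad(\gamma\in\Gamma), \]
for some $R\asymp T^2$.
Let $W_R$ be the restriction of $W_{m,\phi}$ to $\sigma\le R$, extended by zero.
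By Cauchy--Schwarz and Theorem \ref{thm:Convergence},
\[ |f_m(z)|^2\le e^{O(T^8)}\,\Sum\bigl(|W_R|^2\bigr)(z). \]
By Lemma \ref{lem:Transport}, \eqref{eq:Injective} and Proposition \ref{prop:Ultra},
\[ \int1_C\cdot\Sum\bigl(|W_R|^2\bigr)\,d\mu\le\int|W_R|^2\,d\mu=2^r\int_{\sigma\le R}|\phi|^2\,dH\le e^{O(T^2)}. \]
Combining the last two displays proves the theorem.
\qed

\end{document}
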